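\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\BR}{\mathbb R}
\newcommand{\BE}{\mathbb E}
\newcommand{\BP}{\mathbb P}
\newcommand{\Capa}{\mathrm{Cap}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the existence criterion for Schr\"odinger
equations with smooth measure potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $-Au+u\cdot\nu=\mu$, where $A$ is a self-adjoint
Dirichlet operator with a Green function, $\nu$ is a positive smooth measure
and $\mu$ is a bounded Borel measure. Klimsiak proved that it is solvable
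precisely when the concentrated part of $\mu$ vanishes on an explicit set
$N_\nu$ of capacity zero. We give a short proof of this theorem. The absorption
term $u\cdot\nu$ is constructed before $u$, as the distribution of the place
where the process started from $\mu$ is killed by $\nu$. One application of the
strong Markov property then yields existence. The converse follows by testing
the equation against solutions obtained in this way. The proof uses neither the
perturbed operator nor its Green function, and it also covers weighted data.
\end{abstract}

\section{Introduction}

The setting of this paper is a locally compact separable metric space $E$
carrying a Radon measure $m$ with full support, together with a self-adjoint
operator $A$ on $L^2(E;m)$ which is associated with a regular transient
Dirichlet form and has a Green function $G$ (see Section \ref{sec2}). We are
concerned with the solvability of
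\begin{equation}
\label{eq.main}
-Au+u\cdot\nu=\mu,
\end{equation}
where $\nu$ is a positive smooth measure and $\mu$ is a bounded signed Borel
measure. Typical choices of $A$ are uniformly elliptic operators in divergence
form and fractional Laplacians on bounded domains. The potential $\nu$ may be
singular with respect to $m$ and need not be locally finite. Write
$R\mu(x)=\int_EG(x,y)\,\mu(dy)$. As in \cite{K}, a \emph{strong duality
solution} of \eqref{eq.main} is a quasi-continuous function $u\in L^1(E;\nu)$
such that
\begin{equation}
\label{eq.int}
u+R(u\cdot\nu)=R\mu\quad m\mbox{-a.e.}
\end{equation}

Such a function need not exist. For instance, there is none when $A$ is the
Dirichlet Laplacian on the unit ball of $\BR^3$, $\nu=|x|^{-2}dx$ and
$\mu=\delta_0$ (see \cite{OP,PW}). In general, the obstruction is the set
$N_\nu=E\setminus E_\nu$, where
\begin{equation}
\label{eq.Enu}
E_\nu=\Big\{x\in E:\ \int_VG(x,y)\,\nu(dy)<\infty
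\mbox{ for some finely open set }V\ni x\Big\}.
\end{equation}
The main theorem of Klimsiak's paper \cite[Theorem 5.6]{K} asserts that a strong
duality solution exists if and only if
\begin{equation}
\label{eq.crit}
|\mu_c|(N_\nu)=0,
\end{equation}
where $\mu_c$ is the part of $\mu$ that is singular with respect to the
capacity. Our purpose is to prove this theorem, under the same hypotheses, by a
shorter route.

The proof in \cite{K} passes through the operator $-A+\nu$ and has three stages.
First, $E_\nu$ is identified by a study of the fine continuity of Feynman--Kac
functionals. Next, the Hunt process of the perturbed Dirichlet form is restricted
to $E_\nu$, and its Green function is used to build a theory of weaker solutions,
called duality solutions. Finally, the two notions of solution are compared by
means of the perturbation identity linking the two Green functions.

We avoid these stages by constructing the measure $u\cdot\nu$ before the function
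$u$. Let $X$ be the process associated with $A$, let $\zeta$ be its life time,
and let $K$ be the additive functional of $\nu$. In Section \ref{sec3} we check
that $K$ is finite on $[0,\zeta)$ when $X$ starts in $E_\nu$. For a positive
$\mu$ carried by $E_\nu$, we start $X$ from $\mu$, kill it at the rate $dK_t$,
and denote by $\gamma$ the distribution of the place of killing:
\[
\gamma(dy)=\BE_\mu\int_0^\zeta e^{-K_t}\mathbf 1_{\{X_t\in dy\}}\,dK_t .
\]
In Section \ref{sec4} we deduce from the strong Markov property and the symmetry
of $G$ that
\[
\gamma=(R\mu-R\gamma)\cdot\nu .
\]
This says that $u=R\mu-R\gamma$ solves \eqref{eq.int}.

In Section \ref{sec5} we apply the same construction to $\mu=f\cdot m$ with $Rf$
bounded. The resulting solution $w_f$ is a difference of two bounded potentials,
so it is finely continuous, and $R(w_f\cdot\nu)$ is finite everywhere. By the
very definition \eqref{eq.Enu}, it vanishes on $N_\nu$. Testing \eqref{eq.int}
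against the functions $w_f$ gives uniqueness and the necessity of
\eqref{eq.crit}. Section \ref{sec6} treats weighted data and recovers the
duality solutions of \cite{K}.

Testing against solutions with bounded data is the method of Stampacchia
\cite{St}. Malusa and Orsina \cite{MO} carried it over to divergence form
operators perturbed by measures. For Brownian motion, additive functionals with
infinite values and the set $E_\nu$ were studied by Baxter, Dal Maso and Mosco
\cite{BDM} and by Sturm \cite{Sturm}. Getoor \cite{G} treated \eqref{eq.main}
with smooth data in the framework of right processes. Concentrated data were
considered by Ponce and Wilmet \cite{PW} for the Laplacian and by G\'omez-Castro
and V\'azquez \cite{GV} for the fractional Laplacian. For the Laplacian and
positive data, Orsina and Ponce \cite{OP} obtained a criterion in which the role
of $N_\nu$ is played by the common zero set of the solutions with bounded data.
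Their proof relies on Perron's method and a nonlinear comparison principle. It
allows any Borel function $V\ge0$ as a potential, including those for which
$V\cdot m$ is not smooth. When $V\cdot m$ is smooth, their zero set equals
$N_{V\cdot m}$ (see \cite{K2}). In the present generality we know of no earlier
proof other than that of \cite{K}.

No result of \cite{K} is used below, but several ideas are borrowed. The
functional $K$ and the bound \eqref{eq.exit} appear in \cite[Section 3]{K}. The
test measure in Lemma \ref{lem.dual}, and the comparison of $u$ with the solution
whose datum is the restriction of $\mu$ to $E_\nu$, come from
\cite[Section 5]{K}; see also \cite{OP}. The computation in Section \ref{sec4} is
a form of the classical resolvent equation for a time-changed process (see
\cite[Chapters IV, V]{BG} and \cite[Section 6.2]{FOT}). What we add is the
observation that this computation, made with the initial distribution $\mu$,
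already solves \eqref{eq.int}, and that the rest of the theorem follows from it.

\section{Preliminary results}
\label{sec2}

This section fixes the hypotheses, which are those of \cite{K}, and lists the
textbook facts on which the proof depends. They all concern the unperturbed
process.

\subsection{Capacity and smooth measures}

The Dirichlet form $\EE$ of $A$ is assumed to be regular and transient, and
$\Capa$ stands for its capacity. By transience, it makes no difference below
whether the capacity of order $0$ or of order $1$ is used (see
\cite[Section 2.1]{FOT}). We write q.e.\ for ``outside a set of capacity zero''
and a.e.\ for ``$m$-a.e.'' Every set of capacity zero lies in a Borel set of
capacity zero and is $m$-negligible. Two quasi-continuous functions that agree
a.e.\ agree q.e.\ \cite[Lemma 2.1.4]{FOT}.

Throughout, $\nu$ is a fixed positive \emph{smooth} measure. This means that
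$\nu$ charges no set of capacity zero and that there are closed sets
$F_1\subset F_2\subset\dots$ with
\begin{equation}
\label{eq.nest}
\nu(F_n)<\infty,\qquad \lim_{n\to\infty}\Capa(C\setminus F_n)=0
\quad\mbox{for every compact }C\subset E.
\end{equation}
In particular, $\nu$ is $\sigma$-finite.

We denote by $\BB^+(E)$ the set of non-negative Borel functions. We write
$\langle\mu,f\rangle=\int_Ef\,d\mu$, and $f\cdot\mu$ is the measure with density
$f$ with respect to $\mu$. A function $u$ standing in the place of a measure
means $u\cdot m$. The restriction of $\mu$ to a set $B$ is $\mu_{\lfloor B}$. In
the decomposition $\mu=\mu_d+\mu_c$, the measure $\mu_d$ charges no set of
capacity zero and $\mu_c$ is carried by such a set. Hence
$|\mu|(N)=|\mu_c|(N)$ for every Borel set $N$ of capacity zero.

\subsection{The Hunt process and its potentials}

Let $(X_t,\BP_x)$ be the Hunt process associated with $\EE$, with life time
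$\zeta$, cemetery $\Delta$, shifts $\theta_t$ and transition function $P_t$. We
set $X_\infty=\Delta$, and all functions vanish at $\Delta$. We write
$\BE_\mu=\int_E\mu(dx)\,\BE_x$ and $\tau_B=\inf\{t>0:X_t\notin B\}$. The
assumption that $A$ has a Green function means that
\begin{equation}
\label{eq.ac}
P_t(x,\cdot)\ll m,\qquad t>0,\ x\in E.
\end{equation}
The fine topology is the topology generated by the excessive functions. We shall
use the following four facts.

\begin{enumerate}[(P1)]
\item There is a symmetric Borel function $G:E\times E\to[0,\infty]$, excessive
in each variable, such that $Rf(x)=\BE_x\int_0^\zeta f(X_t)\,dt$ for all $x\in E$
and $f\in\BB^+(E)$ \cite[Lemma 4.2.4]{FOT}. Consequently, for positive
$\sigma$-finite measures $\mu,\beta$, the function $R\mu$ is excessive and
\begin{equation}
\label{eq.sym}
\langle\beta,R\mu\rangle=\langle\mu,R\beta\rangle .
\end{equation}

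\item Let $v$ be excessive. Then $v$ is Borel, $v(X_t)$ is a.s.\
right-continuous, and $\BE_xv(X_\sigma)\le v(x)$ for every stopping time
$\sigma$. An a.e.\ inequality between excessive functions holds everywhere. If
$v<\infty$ a.e., then $v$ is finite q.e.\ and quasi-continuous. The fine topology
has a base of Borel sets, and $\BP_x(\tau_V>0)=1$ if $V$ is such a set and
$x\in V$. See \cite[Chapter II]{BG} and \cite[Theorem 4.6.1]{FOT}.

\item For the sets in \eqref{eq.nest}, $\BP_x(\lim_n\tau_{F_n}=\zeta)=1$ for
q.e.\ $x$ \cite[Lemma 5.1.6]{FOT}.

\item (Revuz correspondence.) One can write $\nu=\sum_{k\ge1}\nu_k$, where each
$\nu_k$ is a finite smooth measure with bounded $1$-potential
\cite[Theorem 2.2.4]{FOT}. Each $\nu_k$ is the Revuz measure of a finite positive
continuous additive functional $K^k$ in the strict sense, that is, one defined
$\BP_x$-a.s.\ for every $x$ \cite[Theorem 5.1.6]{FOT}. Moreover,
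\[
\BE_x\int_0^\zeta f(X_t)\,dK^k_t=R(f\cdot\nu_k)(x),\qquad x\in E,\ f\in\BB^+(E).
\]
(This holds a.e.\ by \cite[Theorem 5.1.3]{FOT}, and both sides are excessive.)
\end{enumerate}

By transience (see \cite[Corollary 1.3.6]{Oshima}), we can fix a Borel function
$g$ with
\begin{equation}
\label{eq.g}
g>0,\qquad \int_Eg\,dm<\infty,\qquad Rg\le1\quad\mbox{on }E.
\end{equation}
Note that $Rg>0$ everywhere. Let $\mu$ be a positive measure with
$\langle\mu,Rg\rangle<\infty$, for instance a bounded one. Then
$\langle R\mu,g\rangle<\infty$ by \eqref{eq.sym}. So, by (P2), $R\mu$ is finite
q.e.\ and quasi-continuous.

It is classical that such a measure is determined by its potential. We recall the
argument.

\begin{lemma}
\label{lem.charge}
Let $\mu_1,\mu_2$ be positive measures with $\langle\mu_i,Rg\rangle<\infty$. If
$R\mu_1=R\mu_2$ a.e., then $\mu_1=\mu_2$.
\end{lemma}

\begin{proof}
Let $0\le f\le cg$ for a constant $c$. Since $\int_0^tP_sf\,ds=Rf-R(P_tf)$,
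\[
\int_0^t\langle\mu_i,P_sf\rangle\,ds
=\langle R\mu_i,f\rangle-\langle R\mu_i,P_tf\rangle,
\]
and all terms are finite. Thus the left-hand side does not depend on $i$. By
monotone convergence, this remains true for every $f\in\BB^+(E)$. Take
$f=\varphi Rg$, where $\varphi\in C_c(E)$ and $0\le\varphi\le1$. By (P2),
$P_sf\le Rg$ and $P_sf\to f$ pointwise as $s\downarrow0$. Dividing by $t$ and
letting $t\downarrow0$, we get
$\langle\mu_1,\varphi Rg\rangle=\langle\mu_2,\varphi Rg\rangle$. Since $Rg>0$,
the measures coincide.
\end{proof}

\section{The additive functional of the potential}
\label{sec3}

The additive functional of a smooth measure is usually defined only for starting
points outside a set of capacity zero. Our datum $\mu$ may be carried by such a
set, so we use a version that is defined from every point and may be infinite.
With $K^k$ as in (P4), put
\[
K_t=\sum_{k\ge1}K^k_t,\qquad dK_t=\sum_{k\ge1}dK^k_t .
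\]
The random measure $dK_t$ has no atoms and is carried by $(0,\zeta)$. The process
$K$ is adapted, non-decreasing and left-continuous, and it is continuous on every
interval on which it is finite. It satisfies $K_{s+t}=K_s+K_t\circ\theta_s$ and
\begin{equation}
\label{eq.revuz}
\BE_x\int_0^\zeta f(X_t)\,dK_t=R(f\cdot\nu)(x),\qquad x\in E,\ f\in\BB^+(E).
\end{equation}
Let
\[
S=\{x\in E:\ \BP_x(K_t<\infty\mbox{ for all }t<\zeta)=1\}.
\]

\begin{lemma}
\label{lem.S}
The set $E\setminus S$ has capacity zero, and $E_\nu\subset S$.
\end{lemma}

\begin{proof}
For a Borel set $B$, formula \eqref{eq.revuz} with $f=\mathbf 1_B$ gives
\begin{equation}
\label{eq.exit}
\BE_xK_{\tau_B}\le\int_BG(x,y)\,\nu(dy),\qquad x\in E.
\end{equation}
For $B=F_n$ the right-hand side is the potential of a bounded measure, so it is
finite q.e. Together with (P3), this proves the first assertion.

Let $x\in E_\nu$, and let $V$ be a set as in \eqref{eq.Enu}, which we may take to
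be Borel. By (P2) and \eqref{eq.exit}, we have $\tau_V>0$ and
$K_{\tau_V}<\infty$ $\BP_x$-a.s. By the first assertion and \eqref{eq.ac},
$X_r\in S\cup\{\Delta\}$ $\BP_x$-a.s.\ for each $r>0$. The Markov property
therefore shows that, $\BP_x$-a.s., $K_{t-r}\circ\theta_r<\infty$ for all
rational $r>0$ and all $t\in[r,\zeta)$. Choosing a rational $r\in(0,\tau_V)$, we
see that $K_t=K_r+K_{t-r}\circ\theta_r$ is finite for all $t\in[r,\zeta)$. Hence
$x\in S$.
\end{proof}

\section{Construction of solutions}
\label{sec4}

We first state the definition from \cite{K}, and then solve the equation for
positive data carried by $S$.

\begin{definition}
\label{def.sol}
Let $\mu$ be a bounded Borel measure. A quasi-continuous Borel function $u$ is a
\emph{strong duality solution} of \eqref{eq.main}, or briefly a \emph{solution
with datum $\mu$}, if $u\in L^1(E;\nu)$ and \eqref{eq.int} holds.
\end{definition}

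All three terms in \eqref{eq.int} are quasi-continuous, so a solution satisfies
\eqref{eq.int} q.e.

\begin{proposition}
\label{prop.ex}
Let $\mu$ be a positive measure carried by a Borel subset of $S$, with
$\langle\mu,Rg\rangle<\infty$. Then there is a quasi-continuous Borel function
$u\ge0$ such that
\begin{enumerate}[\rm(i)]
\item $u+R(u\cdot\nu)=R\mu$ at every point at which $R\mu$ is finite,
\item $\langle u\cdot\nu,\rho\rangle\le\langle\mu,\rho\rangle$ for every
excessive function $\rho$,
\item $\langle u,f\rangle=\BE_\mu\int_0^\zeta e^{-K_t}f(X_t)\,dt$ for every
$f\in\BB^+(E)$.
\end{enumerate}
In particular, if $\mu$ is bounded, then $u$ is a solution with datum $\mu$ and
$\int_Eu\,d\nu\le\mu(E)$.
\end{proposition}

\begin{proof}
For $a\ge0$ let $\sigma_a=\inf\{t:K_t>a\}$. Since $K$ is left-continuous,
$\{\sigma_a<t\}=\{a<K_t\}$, and so $\sigma_a$ is a stopping time. Define a
measure $\gamma$ by
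\begin{equation}
\label{eq.gamma}
\langle\gamma,f\rangle=\BE_\mu\int_0^\zeta e^{-K_t}f(X_t)\,dK_t
=\int_0^\infty e^{-a}\,\BE_\mu f(X_{\sigma_a})\,da,\qquad f\in\BB^+(E).
\end{equation}
The second equality is the substitution $a=K_t$. It is valid because $\mu$ is
carried by $S$, so that $K$ is a.s.\ finite and continuous on $[0,\zeta)$. By
\eqref{eq.gamma} and (P2),
\begin{equation}
\label{eq.mass}
\langle\gamma,\rho\rangle\le\langle\mu,\rho\rangle
\quad\mbox{for every excessive }\rho.
\end{equation}
Taking $\rho=Rg$, we see that $\gamma$ is $\sigma$-finite and that $R\gamma$ is
finite q.e.\ and quasi-continuous.

Let $f\in\BB^+(E)$, and let $(\beta,dB_t)$ be either of the pairs
\[
(f\cdot m,\ f(X_t)\,dt),\qquad (f\cdot\nu,\ f(X_t)\,dK_t).
\]
In both cases $R\beta(x)=\BE_x\int_0^\zeta dB_t$ for every $x$, by (P1) and
\eqref{eq.revuz}. The strong Markov property at $\sigma_a$ gives
\[
\BE_\mu R\beta(X_{\sigma_a})
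=\BE_\mu\int_0^\zeta\mathbf 1_{\{\sigma_a<t\}}\,dB_t
=\BE_\mu\int_0^\zeta\mathbf 1_{\{a<K_t\}}\,dB_t .
\]
Integrating with respect to $e^{-a}\,da$, we get
$\langle\gamma,R\beta\rangle=\BE_\mu\int_0^\zeta(1-e^{-K_t})\,dB_t$. We add
$\BE_\mu\int_0^\zeta e^{-K_t}\,dB_t$ to both sides and use \eqref{eq.sym}:
\begin{equation}
\label{eq.key}
\langle\beta,R\gamma\rangle+\BE_\mu\int_0^\zeta e^{-K_t}\,dB_t
=\langle\beta,R\mu\rangle .
\end{equation}

For the first pair, \eqref{eq.key} shows that $R\gamma\le R\mu$ a.e., hence
everywhere. Put $u=R\mu-R\gamma$ on $\{R\mu<\infty\}$ and $u=0$ elsewhere. Then
$u$ is non-negative, Borel and quasi-continuous. Identity \eqref{eq.key} gives
(iii) for $f\le cg$, and monotone convergence gives it for all $f$.

For the second pair, the middle term of \eqref{eq.key} is
$\langle\gamma,f\rangle$. Since $R\mu<\infty$ $\nu$-a.e., we obtain
\[
(R\gamma)\cdot\nu+\gamma=(R\mu)\cdot\nu=(R\gamma)\cdot\nu+u\cdot\nu .
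\]
The measure $(R\gamma)\cdot\nu$ is $\sigma$-finite and can be cancelled, so
$\gamma=u\cdot\nu$. Now (i) is the definition of $u$, and (ii) is
\eqref{eq.mass}. For the last assertion, take $\rho=1$.
\end{proof}

\section{The existence criterion}
\label{sec5}

We now use Proposition \ref{prop.ex} to produce test functions. Let $f$ be a
Borel function with $0\le f\le g$. The measure $f\cdot m$ is bounded, it is
carried by a Borel subset of $S$ by Lemma \ref{lem.S}, and $Rf\le1$. Hence there
is a Borel function $w_f\ge0$ such that
\begin{equation}
\label{eq.w}
w_f+R(w_f\cdot\nu)=Rf\quad\mbox{at every point of }E.
\end{equation}

\begin{lemma}
\label{lem.dual}
If $u$ is a solution with datum $\mu$, then
$\langle u,f\rangle=\langle\mu,w_f\rangle$ for $0\le f\le g$.
\end{lemma}

\begin{proof}
Let $\beta$ be $f\cdot m$ or $w_f\cdot\nu$. Then $\beta$ charges no set of
capacity zero, so \eqref{eq.int} holds $\beta$-a.e. Moreover, $R\beta\le Rg$ by
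\eqref{eq.w}, and
\begin{equation}
\label{eq.fin}
\big\langle|\mu|+|u|\cdot\nu,\,Rg\big\rangle<\infty .
\end{equation}
We may therefore integrate \eqref{eq.int} with respect to $\beta$ and apply
\eqref{eq.sym}, all integrals being absolutely convergent. This gives
\begin{align*}
\langle u,f\rangle+\langle u\cdot\nu,Rf\rangle&=\langle\mu,Rf\rangle,\\
\langle u\cdot\nu,w_f\rangle+\langle u\cdot\nu,R(w_f\cdot\nu)\rangle
&=\langle\mu,R(w_f\cdot\nu)\rangle .
\end{align*}
By \eqref{eq.w}, the terms containing $u\cdot\nu$ cancel when the second line is
subtracted from the first. What remains is the assertion.
\end{proof}

\begin{lemma}
\label{lem.zero}
Every $w_f$ vanishes on $N_\nu$, and $E_\nu=S=\{w_g>0\}$. In particular, $N_\nu$
is a Borel set of capacity zero.
\end{lemma}

\begin{proof}
Suppose that $w_f(x)>c>0$. By \eqref{eq.w}, $w_f$ is a difference of bounded
excessive functions, so the set $V=\{w_f>c\}$ is finely open. Since
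\[
c\int_VG(x,y)\,\nu(dy)\le R(w_f\cdot\nu)(x)\le1,
\]
we have $x\in E_\nu$. This proves the first assertion, and with Lemma
\ref{lem.S} it gives $\{w_g>0\}\subset E_\nu\subset S$.

Conversely, let $x\in S$, and let $u$ be the solution with datum $\delta_x$ given
by Proposition \ref{prop.ex}. By Lemma \ref{lem.dual} and Proposition
\ref{prop.ex}(iii),
\[
w_g(x)=\langle u,g\rangle=\BE_x\int_0^\zeta e^{-K_t}g(X_t)\,dt>0 .\qedhere
\]
\end{proof}

\begin{theorem}
\label{th.main}
Let $\nu$ be a positive smooth measure and $\mu$ a bounded Borel measure.
Equation \eqref{eq.main} has a strong duality solution if and only if
$|\mu_c|(N_\nu)=0$. The solution is unique up to equality q.e., and
$\int_E|u|\,d\nu\le|\mu|(E)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem.zero}, the condition $|\mu_c|(N_\nu)=0$ is equivalent to
$\mu=\mu_{\lfloor E_\nu}$. Apply Proposition \ref{prop.ex} to the positive and
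negative parts of $\mu_{\lfloor E_\nu}$ and subtract. We obtain a solution $v$
with datum $\mu_{\lfloor E_\nu}$, and $\int_E|v|\,d\nu\le|\mu|(E)$. This proves
sufficiency.

Now let $u$ be any solution with datum $\mu$. Then $u-v$ is a solution with datum
$\mu_{\lfloor N_\nu}$. By Lemmas \ref{lem.dual} and \ref{lem.zero},
\[
\langle u-v,f\rangle=\int_{N_\nu}w_f\,d\mu=0,\qquad 0\le f\le g.
\]
Thus $u=v$ a.e., hence q.e., which proves uniqueness and the estimate. In
particular $u=v$ $\nu$-a.e., so the equation for $u-v$ reduces to
$R(\mu_{\lfloor N_\nu})=0$ a.e. By Lemma \ref{lem.charge}, the positive and
negative parts of $\mu_{\lfloor N_\nu}$ coincide. Hence
$\mu_{\lfloor N_\nu}=0$, which proves necessity.
\end{proof}

\section{Weighted data and duality solutions}
\label{sec6}

The proof of Theorem \ref{th.main} is complete. We finish with two further
results of \cite{K} that come out of the same argument.

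Let $\rho$ be a strictly positive, a.e.\ finite excessive function. Following
\cite[Section 6]{K}, we admit data with $\langle|\mu|,\rho\rangle<\infty$, and in
Definition \ref{def.sol} we replace $L^1(E;\nu)$ by $L^1(E;\rho\cdot\nu)$.

\begin{theorem}
If $\langle|\mu|,\rho\rangle<\infty$, then a solution with datum $\mu$ exists if
and only if $|\mu_c|(N_\nu)=0$. It is unique up to equality q.e., and
$\int_E\rho|u|\,d\nu\le\langle|\mu|,\rho\rangle$.
\end{theorem}

\begin{proof}
We first arrange that $Rg\le\rho$. The function $p=\rho\wedge Rg$ is excessive,
bounded and strictly positive, and $P_tp\le P_tRg\to0$ as $t\to\infty$. Hence
\[
h=\int_0^\infty e^{-t}(p-P_tp)\,dt
\]
is strictly positive. For every $T>0$ we have
$\int_0^TP_s(p-P_tp)\,ds\le\int_0^tP_sp\,ds\le tp$, so $Rh\le p\le\rho$. Replace
$g$ by $g\wedge h$, which still satisfies \eqref{eq.g}.

Now $\langle|\mu|,Rg\rangle<\infty$, so Lemma \ref{lem.charge} and Proposition
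\ref{prop.ex} apply to the positive and negative parts of the relevant
restrictions of $\mu$. Part (ii) of the proposition gives the weighted estimate.
Every solution satisfies \eqref{eq.fin}. This bound makes the potentials in
\eqref{eq.int} quasi-continuous, and it is the only integrability used in Lemma
\ref{lem.dual}. The proof of Theorem \ref{th.main} therefore applies unchanged.
\end{proof}

\begin{remark}
The pointwise version of the perturbed potential operator used in \cite{K} is
\[
\check R^\nu\eta(x)=\mathbf 1_{E_\nu}(x)\,\BE_x\int_0^\zeta e^{-K_t}\eta(X_t)\,dt .
\]
For a bounded measure $\mu$, a \emph{duality solution} is defined there as a
Borel function $v$ such that
$\langle v,\eta\rangle=\langle\mu,\check R^\nu\eta\rangle$ whenever $R|\eta|$ is
bounded. This identity determines $v$ a.e., as one sees by taking
$0\le\eta\le g$. By Proposition \ref{prop.ex}(iii), it holds for the function $v$
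in the proof of Theorem \ref{th.main}. Thus the duality solution exists for every
bounded $\mu$, and it agrees a.e.\ with the strong duality solution with datum
$\mu_{\lfloor E_\nu}$. In particular, every strong duality solution is a duality
solution. This recovers \cite[Theorem 5.4]{K}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BDM}
J. Baxter, G. Dal Maso and U. Mosco, Stopping times and $\Gamma$-convergence,
\emph{Trans. Amer. Math. Soc.} 303 (1987), 1--38.

\bibitem{BG}
R. M. Blumenthal and R. K. Getoor, \emph{Markov Processes and Potential Theory},
Academic Press, New York, 1968.

\bibitem{FOT}
M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov
Processes}, 2nd ed., de Gruyter, Berlin, 2011.

\bibitem{G}
R. K. Getoor, An extended generator and Schr\"odinger equations,
\emph{Electron. J. Probab.} 4 (1999), paper no.~19.

\bibitem{GV}
D. G\'omez-Castro and J. L. V\'azquez, The fractional Schr\"odinger equation with
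singular potential and measure data, arXiv:1812.02120.

\bibitem{K}
T. Klimsiak, Schr\"odinger equations with smooth measure potential and general
measure data, arXiv:1910.03717.

\bibitem{K2}
T. Klimsiak, Location of zeros of non-trivial positive supersolutions to
Schr\"odinger equations, arXiv:1912.07307.

\bibitem{MO}
A. Malusa and L. Orsina, Existence and regularity results for relaxed Dirichlet
problems with measure data, \emph{Ann. Mat. Pura Appl.} 170 (1996), 57--87.

\bibitem{OP}
L. Orsina and A. C. Ponce, On the nonexistence of Green's function and failure of
the strong maximum principle, arXiv:1808.07267.

\bibitem{Oshima}
Y. Oshima, \emph{Semi-Dirichlet Forms and Markov Processes}, de Gruyter, Berlin,
2013.

\bibitem{PW}
A. C. Ponce and N. Wilmet, Schr\"odinger operators involving singular potentials
and measure data, \emph{J. Differential Equations} 263 (2017), 3581--3610.

\bibitem{St}
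G. Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du
second ordre \`a coefficients discontinus, \emph{Ann. Inst. Fourier} 15 (1965),
189--258.

\bibitem{Sturm}
K.-T. Sturm, Measures charging no polar sets and additive functionals of Brownian
motion, \emph{Forum Math.} 4 (1992), 257--297.

\end{thebibliography}

\end{document}
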